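\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\ddd}{\boldsymbol{d}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\sym}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Classifying the Spaces of Orders of Computable Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $\Pi^0_1$ classes are spaces of orders of computable torsion-free abelian groups, both up to degree-preserving bijection and up to Medvedev equivalence. Both results come from one construction. Given a computable torsion-free abelian group $H$ of infinite rank and a nonempty $\Pi^0_1$ class $P$, we build a computable copy of $H$ whose space of orders retracts computably onto a copy of $\{\pm1\}\times P$, and all of whose other orders have PA degree.
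\end{abstract}

\maketitle

\section{Introduction}

In 1979, Metakides and Nerode \cite{MN} determined how complicated the orders of a computable field can be. These orders form a $\Pi^0_1$ class, and every nonempty $\Pi^0_1$ class is in degree-preserving bijection with the space of orders of some computable field. The orders of a computable torsion-free abelian group $G$ also form a nonempty $\Pi^0_1$ class, denoted $\XX(G)$. The problem of which classes are represented in this way goes back to Downey and Kurtz \cite{DK}, who built a computable copy of $\bigoplus_\omega\Z$ with no computable order. Hatzikiriakou and Simpson \cite{HS} later showed that the orderability of torsion-free abelian groups is equivalent to weak K\"onig's lemma.

Solomon \cite{Solomon} proved that groups behave differently from fields. A group of rank $1$ has two orders, both computable. A group of finite rank at least $2$ has orders of every degree, and a group of infinite rank has orders of every degree above $\zero'$. Thus, many $\Pi^0_1$ classes are not represented. Kach, Lange and Solomon \cite{KLS} then showed that the set of degrees of orders need not be closed upwards: every effectively completely decomposable group of infinite rank has a computable copy that has computable orders but does not have orders of every degree. They left open the problem of describing the possible sets of degrees. Further restrictions were found by Martin \cite{Martin}. The related question of whether an orderable computable group has some copy with a computable order was answered negatively, with nonabelian examples, by Harrison-Trainor \cite{HT} and Darbinyan \cite{Darbinyan}.

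In this article we solve the representation problem for abelian groups. There are two obstructions. First, orders come in pairs, since they can be reversed. Second, a group of rank at least $2$ has infinitely many orders in every PA degree (Proposition \ref{all PA}). Theorem \ref{main theorem} shows that there are no other obstructions, even if the isomorphism type of the group is prescribed. Given any computable torsion-free abelian group $H$ of infinite rank and any nonempty $\Pi^0_1$ class $P$, there is a computable $G\cong H$ such that:
\begin{itemize}
\item $\XX(G)$ contains a computably homeomorphic copy of $\{\pm1\}\times P$;
\item $\XX(G)$ retracts computably onto this copy;
\item every order outside this copy has PA degree.
\end{itemize}
It follows that every nonempty $\Pi^0_1$ class is Medvedev equivalent to the space of orders of a computable copy of $H$ (Corollary \ref{medvedev}). We also get a classification of the spaces of orders up to degree-preserving bijection (Corollary \ref{bijection}), and hence a description of their sets of degrees (Corollary \ref{spectra}). Already the case of a finite class $P$ extends the result of \cite{KLS} quoted above to every group of infinite rank, with any prescribed even number of computable orders (Corollary \ref{2n}).

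The copies built in \cite{KLS} come with a computable Archimedean order. By Proposition \ref{archimedean}, two such orders that are not reverses of each other yield orders of every degree, so we have to use non-Archimedean orders. We obtain them by the known device of treating two elements as lying in different Archimedean classes until a late stage at which one is declared to be a large multiple of the other. Block \cite[Section 5]{Block} uses this device to compute the degree spectra of the ordered groups $\bigoplus_{\mathcal L}\Q$; see \cite{Solomon,Melnikov} for earlier coding into Archimedean classes. In Section \ref{scales section} we merge classes according to a c.e.\ linear preorder whose nontrivial cuts all have PA degree, a property related to the effective inseparability studied by Andrews and Sorbi \cite{AS}. The main new point is that we use very different multiples for different members of $P$. We show that this makes it impossible to mix two of the resulting orders without PA degree.

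In Section \ref{group section} we build the group. Adding linear relations late while respecting an approximation to an order is also a known technique \cite{GLS,KLS}, as is using such relations to code a separating set \cite{HS,DHKLMM}. We control the isomorphism type by repeatedly re-embedding a finitely generated group, in the manner of \cite{Dobritsa,HMM}. Section \ref{questions} contains two open questions.

\subsection{$\Pi^0_1$ Classes}

A $\Pi^0_1$ class is the set $[T]$ of infinite paths through a computable tree $T\subseteq 2^{<\omega}$. We write $\sqsubseteq$ for the initial segment relation, and call $\sigma$ \emph{extendible} in $T$ if $\sigma\sqsubseteq X$ for some $X\in[T]$. The set of Turing degrees of members of a class $P$ is denoted $\deg(P)$. A map between classes is \emph{computable} if it is given by a single Turing functional. Two classes are \emph{Medvedev equivalent} if there are computable maps between them in both directions.

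A degree is a \emph{PA degree} if it computes a member of every nonempty $\Pi^0_1$ class. We write $\PA$ for the set of these degrees. It is closed upwards, and it omits $\zero$ as well as some nonzero degrees. There are disjoint c.e.\ sets $K_1$ and $K_{-1}$ such that every set separating them has PA degree (see e.g.\ \cite[Section 2.21]{DH}). We fix such a pair, along with an infinite computable tree $S\subseteq2^{<\omega}$ all of whose paths have PA degree.

\subsection{Ordered Abelian Groups}

All groups below are torsion-free and abelian, and vector spaces are over $\Q$ unless stated otherwise. An \emph{order} on a group is a translation-invariant linear order, which we identify with its set of positive elements. In an ordered group we write $x\lesssim y$ if $|x|\leq M|y|$ for some $M\in\N$. We write $x\asymp y$ if $x\lesssim y\lesssim x$, and $x\ll y$ if $M|x|<|y|$ for all $M\in\N$. By H\"older's theorem, an ordered group in which all nonzero elements are related by $\asymp$ embeds in $\R$. Such an order is called \emph{Archimedean}.

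Let $A$ be a c.e.\ subgroup of a computable vector space $V$, and suppose that $A$ spans $V$. An enumeration of $A$ gives a computable presentation $G$ of $A$. Given $v\in V$ we can find $n>0$ with $nv\in A$, so restriction is a bijection $\XX(V)\to\XX(G)$ that is computable in both directions. Every computable group arises in this way from its divisible hull. We will also need the following theorem of Dobritsa, in which a basis means a maximal linearly independent set.

\begin{theorem}[From \cite{Dobritsa}]\label{dobritsa}
Every computable torsion-free abelian group has a computable copy with a computable basis. In particular, if its rank is infinite, then it is isomorphic to a c.e.\ subgroup of the standard presentation of $\bigoplus_\omega\Q$. \qed
\end{theorem}

\section{Orders That Cannot Be Avoided}

We begin with two ways in which a group is forced to have many orders. The first strengthens Solomon's theorem on the degrees above $\zero'$.

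\begin{proposition}\label{all PA}
A computable group of rank at least $2$ has infinitely many orders in every PA degree.
\end{proposition}

\begin{proof}
We may replace the group by its divisible hull $V$. Fix independent $a,b\in V$ and a set $Y$ of PA degree. The vectors $(a,0)$, $(b,0)$, $(0,a)$, $(a,-b)$ are independent in $V\oplus V$. So there is a lexicographic order on $V\oplus V$ in which
$$(a,0)>0\quad\text{and}\quad (b,0),\,(0,a),\,(a,-b)\ll(a,0).$$
The orders with these properties form a $\Pi^0_1$ class, and hence $Y$ computes one of them. Call it $<$.

For $g\neq0$, the vector $(g,qg)=(g,0)+q(0,g)$ is nonzero and monotone in $q\in\Q$, so its sign changes at most once. Say that a closed interval with rational endpoints \emph{decides} $g$ if this sign is the same at both endpoints, and hence at every rational in the interval. Of two disjoint intervals, at least one decides $g$.

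Let $J_\tau$, for $\tau\in2^{<\omega}$, be the intervals in the construction of the middle-thirds Cantor set, and let $g_0,g_1,\dots$ list $V\setminus\{0\}$. Define $\beta\leq_TY$ by putting $\beta(2n)=Y(n)$ and choosing $\beta(2n+1)$ so that $J_{\beta\res(2n+2)}$ decides $g_n$. Declare $g\succ0$ if, for some $m$, we have $(g,qg)>0$ for all rationals $q\in J_{\beta\res m}$. This is a $Y$-computable order on $V$.

Let $t$ be the point common to the intervals $J_{\beta\res m}$. If $c\in\Q$ and $g=b-ca$, then $(g,qg)-(q-c)(a,0)\ll(a,0)$. So for $c\neq t$ we have $b-ca\succ0$ if and only if $c<t$. Using the midpoints of the intervals $J_\tau$ as values of $c$, we can compute $\beta$, and hence $Y$, from $\prec$. This procedure does not depend on $Y$. Thus $\prec$ has the degree of $Y$, and different sets $Y$ give different orders.
\end{proof}

\begin{proposition}\label{archimedean}
If a computable group $G$ has two computable Archimedean orders that are neither equal nor reverses of each other, then $G$ has orders of every degree.
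\end{proposition}

\begin{proof}
The two orders give computable embeddings $\eta_1,\eta_2:G\to\R$. These are not proportional, so there are $a,b\in G$ with $\eta_1(a)\eta_2(b)\neq\eta_1(b)\eta_2(a)$. If $t$ is a noncomputable real, then $\eta_1+t\eta_2$ is injective and induces a $t$-computable order. This order computes the ratio $(\eta_1(b)+t\eta_2(b))/(\eta_1(a)+t\eta_2(a))$, and therefore computes $t$.
\end{proof}

\section{Spaces of Orders of Computable Groups}

Our main result is the following theorem. Its proof occupies Sections \ref{scales section} and \ref{group section}.

\begin{theorem}\label{main theorem}
Let $H$ be a computable torsion-free abelian group of infinite rank, and let $P$ be a nonempty $\Pi^0_1$ class. There are a computable group $G\cong H$ and computable maps
$$\Theta:\{\pm1\}\times P\to\XX(G),\qquad \Psi:\XX(G)\to\{\pm1\}\times P$$
such that:
\begin{enumerate}
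\item $\Theta(-1,X)$ is the reverse of $\Theta(1,X)$ for all $X\in P$; and
\item $\Psi\circ\Theta$ is the identity; and
\item every order on $G$ outside the range of $\Theta$ has PA degree.
\end{enumerate}
\end{theorem}

By (2), the map $\Theta$ is injective and preserves Turing degree. In the corollaries below, $H$ is any fixed computable group of infinite rank, for example $\bigoplus_\omega\Z$ or $\bigoplus_\omega\Q$.

\begin{corollary}\label{medvedev}
Every nonempty $\Pi^0_1$ class is Medvedev equivalent to $\XX(G)$ for some computable $G\cong H$. \qed
\end{corollary}

\begin{corollary}\label{bijection}
Given a class $C\subseteq2^\omega$, the following are equivalent:
\begin{enumerate}
\item $C$ is in degree-preserving bijection with $\XX(G)$ for some computable group $G$ of rank at least $2$;
\item $C$ is in degree-preserving bijection with $\XX(G)$ for some computable $G\cong H$;
\item $C$ is in degree-preserving bijection with $\{\pm1\}\times P$ for some $\Pi^0_1$ class $P$ that has infinitely many members in every PA degree.
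\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (2) implies (1). Given (1), fix a nonzero $a\in G$ and let $P$ be the class of orders in which $a$ is positive. Then (3) follows from Proposition \ref{all PA}. Given (3), apply Theorem \ref{main theorem} to $P$. On each degree outside $\PA$, the map $\Theta$ is a bijection. In each PA degree, both $\{\pm1\}\times P$ and $\XX(G)$ have exactly $\aleph_0$ members. This gives (2).
\end{proof}

\begin{corollary}\label{spectra}
The sets $\deg(\XX(G))$, for $G$ a computable group of rank at least $2$, are exactly the sets $\deg(P)\cup\PA$, for $P$ a nonempty $\Pi^0_1$ class. Each of them is realized by a computable copy of $H$.
\end{corollary}

\begin{proof}
By Proposition \ref{all PA}, we have $\deg(\XX(G))=\deg(\XX(G))\cup\PA$. By the same proposition, the group in Theorem \ref{main theorem} satisfies $\deg(\XX(G))=\deg(P)\cup\PA$.
\end{proof}

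\begin{corollary}\label{2n}
For each $n\geq0$, there is a computable $G\cong H$ with exactly $2n$ computable orders, all of whose other orders have PA degree. If $n\geq1$, then $\deg(\XX(G))=\{\zero\}\cup\PA$, which is not closed upwards.
\end{corollary}

\begin{proof}
Take $P=[S]$ if $n=0$, and otherwise let $P$ consist of $n$ computable sets.
\end{proof}

\section{Scales}\label{scales section}

Fix a nonempty $\Pi^0_1$ class $P=[T]$. In this section we define a vector space by generators and c.e.\ relations, along with one way of assigning signs to its elements for each $X\in P$. We then show, in Theorem \ref{rigidity}, that an oracle without PA degree cannot produce any other assignment of this kind.

\subsection{Levels}

Call a string $\rho$ \emph{terminal} if $\rho\notin S$ but every proper initial segment of $\rho$ is in $S$. Write $0.\rho$ for the dyadic rational with binary expansion $\rho$.

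\begin{definition}
A cell of zone $k\in\N$ is an interval
$$I_{k,\rho}=[\,k+0.\rho,\ k+0.\rho+2^{-|\rho|}\,]$$
where $\rho$ is either in $S$ or terminal. In the second case the cell is called terminal. A level is an endpoint of a cell. For levels $a$ and $b$, we write $a\sim b$ if $a=b$ or the closed interval between them is a finite union of terminal cells.
\end{definition}

The levels are the natural numbers together with the midpoints of the nonterminal cells. So they form a computable set, and no level lies in the interior of a terminal cell. It follows that $\sim$ is a c.e.\ equivalence relation with convex classes.

\begin{lemma}\label{cells}
Let $a<b$ be levels.
\begin{enumerate}
\item The interval $[a,b]$ is a finite union of cells with disjoint interiors.
\item If $[a,b]=I_{k,\rho}$, then $a\sim b$ if and only if $\rho$ is not extendible in $S$.
\item If $a\not\sim b$, then $[a,b]$ contains infinitely many terminal cells.
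\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $m$ with $a,b\in2^{-m}\Z$. The cells with $|\rho|=m$ and the terminal cells with $|\rho|<m$ tile $[0,\infty)$, and neither $a$ nor $b$ is interior to any of them.

For (2), finitely many terminal cells cover $I_{k,\rho}$ exactly when all sufficiently long extensions of $\rho$ lie outside $S$. Now apply K\"onig's lemma.

For (3), parts (1) and (2) give a cell $I_{k,\rho}\subseteq[a,b]$ and a path $Y\in[S]$ extending $\rho$. If only finitely many terminal strings extended $\rho$, then for large $m$ every extension of $Y\res m$ would be in $S$. This is impossible, since $S$ has no computable path.
\end{proof}

\begin{lemma}\label{search}
Suppose that $Z$ does not have PA degree, and let $a<b$ be levels.
\begin{enumerate}
\item Let $\mathcal C$ be a $Z$-c.e.\ set of pairs $(c,d)$ of levels with $a\leq c<d\leq b$ and $c\not\sim d$. Suppose that whenever $(c,d)\in\mathcal C$ and $t$ is a level with $c<t<d$, one of $(c,t)$ and $(t,d)$ is in $\mathcal C$. Then $\mathcal C$ is empty.
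\item A $Z$-computable $\{0,1\}$-valued function on the levels in $[a,b]$ that is constant on $\sim$-classes is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\mathcal C\neq\emptyset$. By Lemma \ref{cells}(1), there is a cell whose pair of endpoints is in $\mathcal C$. Such a cell is not terminal, so its two halves are cells. Using $Z$, we can find a half whose pair of endpoints is again in $\mathcal C$. Continuing in this way, $Z$ computes a path through $S$, which is a contradiction. For (2), apply (1) to the set of pairs on which the function takes different values.
\end{proof}

\subsection{The Relations}

Computably enumerate, without repetition, all pairs $(I,\sigma)$ such that $I$ is a terminal cell and $\sigma$ is a binary string whose length is the zone of $I$. Let $\#(I,\sigma)\in\N$ be the position of $(I,\sigma)$ in this enumeration. If $I$ has zone $k$ and $\sigma$ is a finite or infinite string of length at least $k$, put
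$$\#(I,\sigma):=\#(I,\sigma\res k),\qquad N(I,\sigma):=2^{3^{\#(I,\sigma)}}.$$

\begin{definition}
Let $D$ be the vector space with a basis of symbols $\sym t\sigma$, where $t$ is a level and $\sigma\in2^{<\omega}$. Put $u=\sym0\emptyset$. Let $R\subseteq D$ be the c.e.\ subspace generated by the following relations:
\begin{itemize}
\item[(R1)] $\sym t\sigma=\sym t{\sigma0}+\sym t{\sigma1}$;
\item[(R2)] $\sym t\sigma=0$, if $\sigma\notin T$;
\item[(R3)] $\sym b\sigma=N(I,\sigma)\sym a\sigma$, if $I=[a,b]$ is a terminal cell of zone at most $|\sigma|$.
\end{itemize}
\end{definition}

By (R1) and (R2), we have $\sym t\sigma\in R$ whenever $\sigma$ is not extendible in $T$. One can think of $\sym t\sigma$ as a function on $P$ that is supported on the paths through $\sigma$, and whose order of magnitude on those paths is given by $t$. We now make this precise.

Given $X\in2^\omega$ and a level $t$, let $m^X_t(s)$ be the product of the numbers $N(I,X)$ over all terminal cells $I\subseteq[0,t]$ with $\#(I,X)<s$. For levels $a<b$, the ratio $m^X_b(s)/m^X_a(s)$ is the corresponding product over the terminal cells in $[a,b]$. It is a positive integer and is nondecreasing in $s$. It is eventually constant if $a\sim b$, and by Lemma \ref{cells}(3) it tends to infinity otherwise.

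We identify sequences that are eventually equal, and identify a number with the corresponding constant sequence. The \emph{sign} of a sequence is its eventual sign (positive, zero or negative), when this exists. Define a linear map $\phi_X$ from $D$ to sequences by
$$\phi_X\sym t\sigma=\begin{cases}m^X_t&\text{if }\sigma\sqsubseteq X\\0&\text{otherwise.}\end{cases}$$
Then $\phi_X(u)=1$, and $\phi_X$ vanishes on $R$ when $X\in P$. Since $P\neq\emptyset$, it follows that $u\notin R$.

\begin{lemma}\label{signs}
For all $X\in2^\omega$ and $d\in D$, the sequence $\phi_X(d)$ is either a rational constant or tends to $+\infty$ or $-\infty$. Its sign is computable from $X$ and $d$, uniformly.
\end{lemma}

\begin{proof}
After clearing denominators, we can write $\phi_X(d)=\sum_{j=1}^nq_jm^X_{t_j}$ with $q_j\in\Z$ and $0=t_1<\dots<t_n$. Collect the terms according to their $\sim$-classes. If nothing survives outside the class of $0$, then $\phi_X(d)$ is constant. Otherwise the highest surviving term dominates, and $\phi_X(d)$ tends to $+\infty$ or $-\infty$.

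To compute the sign, let $M=\sum_j|q_j|$. For each $j<n$, search until we either see that $t_j\sim t_{j+1}$ or find a terminal cell $I\subseteq[t_j,t_{j+1}]$ with $N(I,X)>M$. The search halts by Lemma \ref{cells}(3). Cut the sum into blocks at those $j$ for which it halted in the second way. The block beginning at $t_i$ sums to $c_im^X_{t_i}$, where $c_i$ is an integer that we can compute. If all the $c_i$ are zero, then so is $\phi_X(d)$. Otherwise take the last block with $c_i\neq0$. If $i>1$, the terms before this block have total absolute value at most $Mm^X_{t_{i-1}}$, which is eventually less than $m^X_{t_i}$. Hence $\phi_X(d)$ has the sign of $c_i$.
\end{proof}

\subsection{Rigidity}

\begin{definition}
A scale is a linear map $\phi:D\to\Gamma$ such that $\phi(R)=0$ and $\phi(u)=1$, where $\Gamma$ is an ordered vector space that contains $\R$ as a convex subspace. It is $Z$-enumerable if $\{d\in D:\phi(d)>0\}$ is c.e.\ in $Z$.
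\end{definition}

No presentation of $\Gamma$ is assumed. If $\phi$ is $Z$-enumerable, then the relation $|\phi(d)|<|\phi(d')|$ is also c.e.\ in $Z$, since it says that $\phi(d'-d)$ and $\phi(d'+d)$ are both positive or both negative. Note also that $0$ is the only $x\in\Gamma$ with $x\ll1$.

\begin{theorem}\label{rigidity}
Let $\phi$ be a $Z$-enumerable scale, where $Z$ does not have PA degree. There is an $X\in P$ such that $\phi(d)$ and $\phi_X(d)$ have the same sign for all $d\in D$.
\end{theorem}

We fix such $\phi$ and $Z$ for the rest of the section, and write $w^\sigma_t=\phi\sym t\sigma$. If $|\sigma|=n$, then (R3) applies to $\sigma$ and every terminal cell in $[0,n+1]$. So for levels $a\leq b\leq n+1$ with $a\sim b$, we have
\begin{equation}\label{factor}
w^\sigma_b=2^{\ell}w^\sigma_a,\qquad\text{where }\ \ell=\sum_{I\subseteq[a,b]\text{ terminal}}3^{\#(I,\sigma)}.
\end{equation}

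\begin{lemma}\label{one string}
Let $|\sigma|=n$, and let $a\leq b\leq n+1$ be levels.
\begin{enumerate}
\item We have $|w^\sigma_a|\leq|w^\sigma_b|$.
\item If $w^\sigma_a\neq0$, then $w^\sigma_a$ and $w^\sigma_b$ have the same sign. If in addition $a\not\sim b$, then $w^\sigma_a\ll w^\sigma_b$.
\item If $x\in\phi(D)$ is nonzero and $w^\sigma_a\lesssim x\lesssim w^\sigma_b$, then $x\asymp w^\sigma_t$ for some level $t\in[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $a<b$. For (1), apply Lemma \ref{search}(1) to the set of pairs $c<d$ of levels in $[a,b]$ with $|w^\sigma_c|>|w^\sigma_d|$. Such pairs are inequivalent by \eqref{factor}.

For (2), part (1) shows that $w^\sigma_t\neq0$ for all levels $t\in[a,b]$. So the sign of $w^\sigma_t$ is $Z$-computable on this interval. It is constant on $\sim$-classes by \eqref{factor}, and therefore constant by Lemma \ref{search}(2). If $a\not\sim b$, then $[a,b]$ contains terminal cells $I=[c,d]$ with $N(I,\sigma)$ arbitrarily large, and for each of them
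$$N(I,\sigma)|w^\sigma_a|\leq N(I,\sigma)|w^\sigma_c|=|w^\sigma_d|\leq|w^\sigma_b|.$$

If (3) fails, then each level $t\in[a,b]$ satisfies either $w^\sigma_t\ll x$ or $x\ll w^\sigma_t$. The oracle $Z$ can tell which, by waiting to see $|w^\sigma_t|<|x|$ or $|x|<|w^\sigma_t|$. The answer is constant on $\sim$-classes, but is different at $a$ and $b$. This contradicts Lemma \ref{search}(2).
\end{proof}

The next lemma says that a scale cannot give comparable weight to two different strings. The idea is that one such comparison would propagate upwards to zone $n$. There the two strings have very different multipliers, and comparing them reveals how long we must wait for two levels to merge.

\begin{lemma}\label{no ties}
Let $\sigma$ and $\tau$ be distinct strings of length $n$, and let $a,b\leq n$ be levels. If $w^\sigma_a$ and $w^\tau_b$ are nonzero, then $w^\sigma_a\not\asymp w^\tau_b$.
\end{lemma}

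\begin{proof}
Suppose that $w^\sigma_a\asymp w^\tau_b$. By symmetry we may assume that $|w^\sigma_{n+1}|\leq|w^\tau_{n+1}|$. For every level $t\in[n,n+1]$, Lemma \ref{one string}(1) gives
$$0\neq w^\tau_b\lesssim w^\sigma_t\lesssim w^\tau_{n+1}.$$
By Lemma \ref{one string}(3), there are a level $t'\leq n+1$ and an $M\in\N$ such that
\begin{equation}\label{partner}
2^{-M}|w^\tau_{t'}|<|w^\sigma_t|<2^M|w^\tau_{t'}|.
\end{equation}
Given $t$, the oracle $Z$ can find such $t'$ and $M$ by searching.

We use this to decide extendibility in $S$. Given $\rho\in S$, let $I_{n,\rho}=[c,d]$. Find $c'$, $d'$ and $M$ such that \eqref{partner} holds for both $(c,c')$ and $(d,d')$.

Suppose that $\rho$ is not extendible, so that $c\sim d$. Then $w^\tau_{c'}\asymp w^\sigma_c\asymp w^\sigma_d\asymp w^\tau_{d'}$, and so $c'\sim d'$ by Lemma \ref{one string}(2). Let $J$ be the set of indices $\#(I,\sigma)$ of the terminal cells $I\subseteq[c,d]$, and let $J'$ be the set of indices $\#(I,\tau)$ of the terminal cells between $c'$ and $d'$. Both sets are finite, and $J\neq\emptyset$. They are disjoint, because the cells in $[c,d]$ have zone $n$, and $\sigma$ and $\tau$ are distinct strings of length $n$. By \eqref{factor} and \eqref{partner},
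$$\Big|\sum_{i\in J}3^i\pm\sum_{i\in J'}3^i\Big|<2M,$$
where the sign depends on the order of $c'$ and $d'$. If $m=\max(J\cup J')$, then the left side is at least $3^m-\sum_{i<m}3^i>3^m/2$. Hence $3^i<4M$ for all $i\in J$.

It follows that $\rho$ is not extendible if and only if $[c,d]$ is the union of the terminal cells $I\subseteq[c,d]$ with $3^{\#(I,\sigma)}<4M$. Once $M$ has been found, this condition is decidable. So $Z$ computes the set of extendible nodes of $S$, and therefore a path through $S$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Fix $n$. By (R1), we have $1=\sum_{|\sigma|=n}w^\sigma_0$. By Lemma \ref{no ties}, no two nonzero terms of this sum are related by $\asymp$. So the term of largest absolute value is $\asymp1$, while the others are $\ll1$ and therefore zero. That is, there is a string $\sigma_n$ of length $n$ such that $w^{\sigma_n}_0=1$, and $w^\tau_0=0$ for every other $\tau$ of length $n$.

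For such a $\tau$ we have $w^\tau_t=0$ for all levels $t\leq n$. Otherwise $w^\tau_0\lesssim1\lesssim w^\tau_t$, and Lemma \ref{one string}(3) gives a level $t'\leq t$ with $w^\tau_{t'}\asymp1=w^{\sigma_n}_0$, contrary to Lemma \ref{no ties}.

We have $\sigma_n\sqsubseteq\sigma_{n+1}$ by (R1) and $\sigma_n\in T$ by (R2). So $X=\bigcup_n\sigma_n$ is in $P$. Take any $d\in D$. For large $n$, we can use (R1) to write $d$ modulo $R$ as a combination of symbols $\sym t\sigma$ with $|\sigma|=n$ and $t\leq n$. Both $\phi$ and $\phi_X$ vanish on the terms with $\sigma\neq\sigma_n$. Using (R3), we can rewrite the remaining terms as $\sum_{j=1}^kq_j\sym{t_j}{\sigma_n}$, where $t_1<\dots<t_k$ are pairwise inequivalent and each $q_j\neq0$. If $k=0$, then $\phi(d)$ and $\phi_X(d)$ are both zero. Otherwise $\phi(d)$ has the sign of $q_k$ by Lemma \ref{one string}(2), and so does $\phi_X(d)$ because the ratios $m^X_{t_{j+1}}/m^X_{t_j}$ tend to infinity.
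\end{proof}

\section{Building the Group}\label{group section}

We now prove Theorem \ref{main theorem}. The maps $\phi_X$ have kernels, so they do not yet give orders. We will make them injective by adding irrational constants to the values of the generators. We will also add relations which force an order without PA degree to agree with the order of $\R$ on the elements that represent real constants. Such an order then yields a scale.

\subsection{Choosing Relations}

To obtain a copy of $H$, we must add each relation without creating new divisibilities in the part of the group that has already been matched with $H$. The following lemma shows that this is possible when the relation is free to vary in enough dimensions. Recall that a subgroup $B\leq A$ is \emph{pure} if $A/B$ is torsion-free. An element of a finitely generated free abelian group is \emph{primitive} if it belongs to some free basis.

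\begin{lemma}\label{primitive}
Let $B$ and $\Lambda$ be pure subgroups of a finitely generated free abelian group $A$, with $\operatorname{rank}\Lambda\geq\operatorname{rank}B+2$. Let $O\subseteq\Lambda\otimes\R$ be nonempty, open and closed under multiplication by positive reals. There is a $w\in\Lambda\cap O$ whose image in $A/B$ is primitive.
\end{lemma}

\begin{proof}
Let $\bar\Lambda$ be the image of $\Lambda$ in $\bar A=A/B$. It has rank $l\geq2$. For each prime $p$, purity gives that $\Lambda/p\Lambda$ embeds in $A/pA$. Comparing dimensions shows that $\Lambda\not\subseteq B+pA$, that is, $\bar\Lambda\not\subseteq p\bar A$.

Choose a free basis $\bar a_1,\bar a_2,\dots$ of $\bar A$ and positive integers $k_1\mid k_2\mid\dots\mid k_l$ such that $k_1\bar a_1,\dots,k_l\bar a_l$ is a free basis of $\bar\Lambda$. By the previous paragraph, $k_1=1$. Lift this basis to $v_1,\dots,v_l\in\Lambda$, and append a free basis of $\Lambda\cap B$ to get a free basis $(v_i)$ of $\Lambda$.

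Pick $\sum_i\xi_iv_i\in O$ with $|\xi_1|=1$. Given a prime $p\nmid k_2$, put $n_1=p\xi_1$, and for $i>1$ choose integers $n_i$ with $|n_i-p\xi_i|\leq1$ and $p\nmid n_2$. Let $w=\sum_in_iv_i$. If $p$ is large, then $w/p\in O$ and so $w\in O$. The first two coordinates of the image of $w$ in $\bar A$ are $\pm p$ and $k_2n_2$. These are coprime, so the image is primitive.
\end{proof}

\subsection{The Construction}

By Theorem \ref{dobritsa}, we may assume that $H$ is a c.e.\ subgroup of $\bigoplus_\omega\Q$, so that linear dependence in $H$ is decidable. Let $h_0,h_1,\dots$ enumerate $H$, and let $d_0,d_1,\dots$ enumerate the basis symbols of $D$ without repetition.

Let $F$ be the vector space with the following ordered basis, whose members we call \emph{generators}. The first generator is $y_0$. Then, for $k=0,1,\dots$ in turn, come the finitely many generators of \emph{height} $k$:
\begin{itemize}
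\item first $\hat d_k$, $y_{2k+1}$ and $y_{2k+2}$;
\item then $z_{\sigma,\epsilon}$ and $c_{k,\epsilon}$, for all $\sigma\in2^k$ and $\epsilon=(\epsilon_1,\dots,\epsilon_{2k+2})\in\{\pm1\}^{2k+2}$.
\end{itemize}
The generators in the second item are called \emph{witnesses}. The $z_{\sigma,\epsilon}$ will be used to define $\Psi$, and the $c_{k,\epsilon}$ to code separating sets. The $y_j$ with $j\geq1$ supply the extra dimensions needed for Lemma \ref{primitive}, and $\epsilon$ is a guess at their signs. We write $x_0,x_1,\dots$ for the list of all the generators in order.

Define a linear map $f:F\to D$ by
$$f(y_0)=u,\qquad f(\hat d_k)=d_k,\qquad f(z_{\sigma,\epsilon})=\sym0{\sigma0},$$
and $f=0$ on the other generators. Extend $d_k\mapsto\hat d_k$ to a linear map $d\mapsto\hat d$, so that $f(\hat d)=d$. Let $F_*$ be the c.e.\ subspace $f^{-1}(R+\Q u)$. For $g\in F_*$, let $\kappa(g)$ be the rational with $f(g)-\kappa(g)u\in R$. It is unique because $u\notin R$, and it can be found by searching.

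For $|\epsilon|=2|\sigma|$, define $p_{\sigma,\epsilon}\in F$ as follows. Put $p_{\emptyset,\emptyset}=y_0$, and for $|\sigma|=k$ and $|\epsilon|=2k+2$ put
$$p_{\sigma0,\epsilon}=z_{\sigma,\epsilon},\qquad p_{\sigma1,\epsilon}=p_{\sigma,\epsilon\res2k}-z_{\sigma,\epsilon}.$$
By (R1), we have $f(p_{\sigma,\epsilon})\equiv\sym0\sigma$ modulo $R$. Finally, fix a computable list $(b_k,e_k)_{k\in\N}$ in which every element of $F\times\N$ occurs, such that $b_k$ is a combination of $y_0$ and generators of height less than $k$.

During the construction we maintain a subspace $W\subseteq F_*$ of relations, a linear real-valued function $r$ on the span of the generators introduced so far, a group $A$ and a map $\iota$. We write $\lambda=\kappa+r$ wherever both terms are defined. Each witness \emph{acts} at most once, and the other generators never act. The following will hold throughout.
\begin{itemize}
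\item[(I1)] The space $W$ is spanned by one vector for each witness that has acted. This vector is the sum of the witness and a combination of earlier generators. Moreover, $\lambda(W)=0$.
\item[(I2)] If $x_n$ has been introduced and has not acted, then $r(x_n)$ is a nonzero rational multiple of the square root of the $(n+1)$st prime.
\item[(I3)] We have $-1<r(p_{\sigma,\epsilon})<0$ whenever this value is defined.
\item[(I4)] The group $A$ is a finitely generated subgroup of $F/W$, and $\iota:A\to H$ is an injective homomorphism.
\end{itemize}
By (I1), the generators that have not acted form a basis of $F/W$. By (I1) and (I2), all values of $r$ are real algebraic numbers, so we can compare them effectively.

\medskip
\paragraph{Construction:} Begin with $W=0$, $A=0$ and $r(y_0)=-\sqrt2/2$. Stage $s\geq0$ has three parts.

\medskip
\noindent(i) Introduce the generators of height $s$, and give them values as in (I2). Choose $r(z_{\sigma,\epsilon})$ strictly between $r(p_{\sigma,\epsilon\res2s})$ and $0$. This preserves (I3).

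\medskip
\noindent(ii) Enlarge $A$ and extend $\iota$, so that the span $\Q A$ contains every generator introduced so far and the range of $\iota$ contains $h_0,\dots,h_s$. This is done one element at a time, using the linear extension of $\iota$ to $\Q A$. A generator outside $\Q A$ is adjoined to $A$ and sent to an element of $H$ outside $\iota(\Q A)$. If $h_i\in\iota(\Q A)$, we adjoin its preimage. If $h_i\notin\iota(\Q A)$, we adjoin some $y_j\notin\Q A$ and send it to $h_i$.

\medskip
\noindent(iii) A witness $x$ of height $k\leq s$ that has not yet acted is \emph{ready} in the following two cases. In each case we assign it a \emph{target} $v$ and a \emph{list} $g_1,\dots,g_m$.
\begin{itemize}
\item[(a)] $x=z_{\sigma,\epsilon}$, and for some $i<2$ the string $\sigma i$ has no extension of length $s+1$ in $T$. For the least such $i$, the target is $-p_{\sigma i,\epsilon}$. The list is $y_0,\epsilon_1y_1,\dots,\epsilon_{2k+2}y_{2k+2}$.
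\item[(b)] $x=c_{k,\epsilon}$, by stage $s$ we have seen that $b_k\in F_*$ and that $e_k\in K_j$ for some $j\in\{\pm1\}$, and currently $\lambda(b_k)<0$. The target is $jc_{k,\epsilon}$. The list is $b_k,y_0,\epsilon_1y_1,\dots,\epsilon_{2k+2}y_{2k+2}$.
\end{itemize}
If no witness is ready, the stage ends. Otherwise the first ready witness $x$ acts, by making its target a positive combination of its list, as follows.

For $g\in F$, let $\zeta(g)$ be the coefficient of $x$ when $g+W$ is written in the basis of generators that have not acted. Let $k$ be the height of $x$, and define
$$B=A\cap\operatorname{span}\{x_i+W,\ \iota^{-1}(h_i):i<k\}.$$
Search for positive rationals $\gamma_1,\dots,\gamma_m$ such that $w=v-\sum_i\gamma_ig_i$ satisfies the following two decidable conditions. They exist by Lemma \ref{can act} below.
\begin{itemize}
\item[(A1)] The function $r'=r-\dfrac{\lambda(w)}{\zeta(w)}\zeta$ satisfies (I3), and differs from $r$ by less than $2^{-s}$ on each generator introduced so far.
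\item[(A2)] The group $A\cap\Q(w+W)$ is generated by an element $w_0$ whose image in $A/B$ is primitive.
\end{itemize}
By (A2), we can find a decomposition $A=B\oplus\Z w_0\oplus C$. Replace $W$ by $W+\Q w$ and $r$ by $r'$. Replace $A$ by its image in the new quotient, which we identify with $B\oplus C$. Keep $\iota$ on $B$, and redefine it on $C$ by sending a free basis of $C$ to elements of $H$ that are independent over $\iota(B)$. This ends the stage.

\begin{lemma}\label{can act}
The search in part (iii) succeeds, and the action preserves (I1)--(I4).
\end{lemma}

\begin{proof}
The target and the members of the list lie in $F_*$. For the target in case (a), this is because $\sym0{\sigma i}\in R$, which also gives $\lambda(v)=-r(p_{\sigma i,\epsilon})>0$. We always have $\lambda(y_0)=1+r(y_0)>0$, and in case (b) we have $\lambda(b_k)<0$. So in both cases there are positive \emph{reals} $\gamma_i$ with
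\begin{equation}\label{real solution}
\lambda(v)=\sum_i\gamma_i\lambda(g_i).
\end{equation}

By (I1), the map $\zeta$ vanishes on every generator that comes before $x$. Hence $\zeta(g_i)=0$ and $\zeta(w)=\zeta(v)=\pm1$. Condition (A1) consists of finitely many strict inequalities, all of which hold if $\lambda(w)=0$. So there is a $\delta>0$ such that (A1) holds whenever $|\lambda(w)|<\delta$.

Now work in $F/W$, and let $\Lambda=A\cap\operatorname{span}\{v,g_1,\dots,g_m\}$. By part (ii) of the stage, $\Lambda$ spans the same space as $v,g_1,\dots,g_m$. This space contains the independent vectors $y_0,\dots,y_{2k+2}$, while $B$ has rank at most $2k$. Both $B$ and $\Lambda$ are pure in $A$. Since $\lambda(W)=0$, the function $\lambda$ is defined on $\Lambda$, and we extend it $\R$-linearly to $\Lambda\otimes\R$. Let $O$ be the set of vectors
$$\theta v-\sum_i\gamma_ig_i\in\Lambda\otimes\R\qquad\text{with }\theta,\gamma_i>0\text{ and }\Big|\lambda\Big(\theta v-\sum_i\gamma_ig_i\Big)\Big|<\delta\theta.$$
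This set is nonempty by \eqref{real solution} and is closed under positive scalars. It is open, being the image of an open set under a surjective linear map.

Lemma \ref{primitive} gives $w_0\in\Lambda\cap O$ with primitive image in $A/B$. The tuples $(\theta,\gamma_1,\dots,\gamma_m)$ that represent $w_0$ form an affine space defined over $\Q$, so some rational tuple represents $w_0$ and satisfies the strict inequalities above. Dividing by $\theta$ gives a vector $w$ that satisfies (A1) and (A2).

The vector $w$ lies in $F_*$, and it is $\pm x$ plus a combination of earlier generators. The function $\kappa+r'$ vanishes on $w$ by the definition of $r'$, and on the old $W$ because $\zeta$ does. This gives (I1). Condition (I2) is preserved because $\zeta$ vanishes on all generators other than $x$ that have not acted. Conditions (I3) and (I4) hold by construction.
\end{proof}

\subsection{Verification}

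Write $W_s$, $r_s$, $A_s$ and $\iota_s$ for the values at the end of stage $s$. From now on, let $W=\bigcup_sW_s$ and $V=F/W$. We use the same name for an element of $F$ and its image in $V$. Since each witness acts at most once, no witness can be ready at all sufficiently large stages without acting.

The value $r_s(x_n)$ changes only when one of $x_0,\dots,x_n$ acts. So it is eventually constant, and we now let $r=\lim_sr_s$ and $\lambda=\kappa+r$. By (A1), the real $r(g)$ is computable uniformly in $g\in F$. Conditions (I1)--(I3) hold in the limit, and the generators that never act form a basis of $V$. Since $\lambda(W)=0$, the function $r$ takes rational values on $W$. The square roots of the primes, together with $1$, are linearly independent over $\Q$, so (I2) gives
\begin{equation}\label{irrational}
r(g)\in\Q\iff g\in W.
\end{equation}

For $X\in P$ and $g\in F$, define the real sequence $\psi_X(g)=\phi_X(f(g))+r(g)$. If $g\in F_*$, then $\psi_X(g)=\lambda(g)$, so $\psi_X$ vanishes on $W$. If $g\notin W$, then $\psi_X(g)$ is positive or negative, by Lemma \ref{signs} and \eqref{irrational}. So we get an order $<_X$ on $V$ by declaring $g>_X0$ when $\psi_X(g)$ is positive. Note that $y_0>_X0$.

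\begin{lemma}\label{V computable}
The space $V$ is computable, and $<_X$ is computable from $X\in P$, uniformly.
\end{lemma}

\begin{proof}
By Lemma \ref{signs}, for $X\in P$ and $g\in F$ we have
\begin{equation}\label{certificate}
g>_X0\iff(\exists q\in\Q)\big[\phi_X(f(g)-qu)>0\ \text{ and }\ q+r(g)>0\big].
\end{equation}
The right side is c.e.\ in $X$, uniformly for all $X\in2^\omega$. Let $U_g$ be the effectively open set of those $X$ for which it holds of $g$ or of $-g$. If $g\notin W$, then $P\subseteq U_g$. If $g\in W$, then $P\cap U_g=\emptyset$. Since $P\neq\emptyset$, we have $g\notin W$ if and only if $P\subseteq U_g$, and this condition is c.e.\ by compactness. As $W$ is also c.e., it is computable. The second claim now follows from \eqref{certificate}.
\end{proof}

\begin{lemma}\label{copy of H}
The space $V$ is spanned by a c.e.\ subgroup isomorphic to $H$.
\end{lemma}

\begin{proof}
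Let $\tilde A_s$ be the preimage of $A_s$ in $F$, and view $\iota_s$ as a homomorphism $\tilde A_s\to H$ with kernel $W_s$. The groups $\tilde A_s$ increase with $s$. Their union $\tilde A$ is c.e., contains $W$, and spans $F$.

Fix $k$. There is a stage $s_k\geq k$ after which no witness of height less than $k$ acts. Every later action preserves $\iota$ on the elements of its domain that lie in the span of $x_0,\dots,x_{k-1}$, and also on the preimages of $h_0,\dots,h_{k-1}$. Part (ii) of a stage only extends $\iota$. Since $k$ is arbitrary, $\iota_s(g)$ is eventually constant for each $g\in\tilde A$, and the limit is a homomorphism from $\tilde A$ onto $H$. An element is in its kernel exactly when it lies in $W_s$ for all large $s$. Hence $\tilde A/W\cong H$.
\end{proof}

Given an order $\prec$ on $V$, let $\epsilon^\prec=(\epsilon_1,\epsilon_2,\dots)$ be the sequence of signs with $\epsilon_jy_j\succ0$ for all $j\geq1$.

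\begin{lemma}\label{retraction}
There is a computable map that sends each order on $V$ in which $y_0$ is positive to a member of $P$, and that sends $<_X$ to $X$.
\end{lemma}

\begin{proof}
Let $\prec$ be such an order, and write $p_\sigma$ for $p_{\sigma,\epsilon^\prec\res2|\sigma|}$. We have $p_\emptyset\succ0$ and $p_\sigma=p_{\sigma0}+p_{\sigma1}$. Starting with the empty string, pass from $\sigma$ to $\sigma i$ for the least $i$ with $p_{\sigma i}\succ0$. This computes a member of $2^\omega$.

We check by induction that each string along the way is extendible in $T$. The empty string is extendible since $P\neq\emptyset$. Suppose that $\sigma$ is extendible but $\sigma i$ is not. Then the other immediate extension of $\sigma$ is extendible. So the witness $z_{\sigma,\epsilon^\prec\res(2|\sigma|+2)}$ eventually acts, and its target is $-p_{\sigma i}$. Every member of its list is positive in $\prec$. Hence $p_{\sigma i}\prec0$, and we do not pass to $\sigma i$.

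Finally, $\psi_X(p_{\sigma,\epsilon})$ equals $1+r(p_{\sigma,\epsilon})$ if $\sigma\sqsubseteq X$, and equals $r(p_{\sigma,\epsilon})$ otherwise. By (I3), we have $p_{\sigma,\epsilon}>_X0$ exactly when $\sigma\sqsubseteq X$. So $<_X$ is sent to $X$.
\end{proof}

\begin{lemma}\label{only orders}
Let $\prec$ be an order on $V$ with $y_0\succ0$. If $\prec$ does not have PA degree, then it is $<_X$ for some $X\in P$.
\end{lemma}

\begin{proof}
Let $V_*=F_*/W$. By \eqref{irrational}, the map $\lambda:V_*\to\R$ is injective. Its range contains $\Q\lambda(y_0)$, and so is dense.

We first show that $\lambda$ preserves the order. If it does not, then there is a $b\in F_*$ with $b\succ0$ and $\lambda(b)<0$. Given $e\in\N$, find $k$ with $(b_k,e_k)=(b,e)$, and let $c(e)=c_{k,\epsilon^\prec\res(2k+2)}$. Suppose that $e\in K_j$. Since $r_s(b)$ is eventually equal to $r(b)$, the witness $c(e)$ eventually acts, with target $jc(e)$. Every member of its list is positive in $\prec$, so $jc(e)\succ0$. Thus $\{e:c(e)\succ0\}$ separates $K_1$ from $K_{-1}$. This set is computable from $\prec$, which is a contradiction.

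Next we define a scale. Let $V'$ be the convex hull of $V_*$, that is, the set of $g$ with $g\lesssim y_0$. Apply H\"older's theorem to $V'$ modulo the elements $g\ll y_0$. This gives a nondecreasing linear map $\lambda':V'\to\R$ with $\lambda'(y_0)=\lambda(y_0)$. It extends $\lambda$, because both maps are determined by comparisons with rational multiples of $y_0$. Choose a complement $U$ with $V=U\oplus V'$, and order $U$ by $\prec$. Let $\Gamma=U\times\R$ with the lexicographic order, and identify $\R$ with $\{0\}\times\R$. Since $V'$ is convex, the linear map
$$\pi:V\to\Gamma,\qquad\pi(g+g')=(g,\lambda'(g'))\quad(g\in U,\ g'\in V')$$
is nondecreasing. Define $\phi:D\to\Gamma$ by
$$\phi(d)=\pi(\hat d)-r(\hat d).$$
If $d\equiv qu$ modulo $R$, then $\hat d\in F_*$ and $\phi(d)=\lambda(\hat d)-r(\hat d)=q$. So $\phi$ is a scale.

The choice of $U$ was not effective, but we claim that
$$\phi(d)>0\iff(\exists g\in F_*)\big[\hat d\succ g\ \text{ and }\ \lambda(g)>r(\hat d)\big].$$
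If such a $g$ exists, then $\pi(\hat d)\geq\pi(g)=\lambda(g)>r(\hat d)$. Conversely, if $\pi(\hat d)>r(\hat d)$, then by density there is a $g\in F_*$ with $\pi(\hat d)>\lambda(g)>r(\hat d)$, and $\hat d\succ g$ because $\pi$ is nondecreasing. This proves the claim. The right side is c.e.\ in $\prec$, so Theorem \ref{rigidity} gives an $X\in P$ such that $\phi$ and $\phi_X$ assign the same signs.

For any $g\in F$, the vector $g-\widehat{f(g)}$ is in the kernel of $f$, where $\pi=\lambda=r$. It follows that $\pi(g)=\phi(f(g))+r(g)$. Now suppose that $g>_X0$, and take $q$ as in \eqref{certificate}. Then
$$\pi(g)=\phi(f(g)-qu)+\big(q+r(g)\big)>0,$$
and so $g\succ0$. Since both orders are linear, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $G\cong H$ be the computable group obtained by enumerating the subgroup in Lemma \ref{copy of H}, and identify $\XX(G)$ with $\XX(V)$. Let $\Theta(1,X)$ be $<_X$, and let $\Theta(-1,X)$ be its reverse. This map is computable by Lemma \ref{V computable}. To compute $\Psi$ on an order, record the sign of $y_0$, reverse the order if this sign is negative, and apply the map of Lemma \ref{retraction}. That lemma gives (2), and Lemma \ref{only orders} gives (3).
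\end{proof}

\section{Further Questions}\label{questions}

\begin{question}
Which $\Pi^0_1$ classes are computably homeomorphic to $\XX(G)$ for some computable torsion-free abelian group $G$?
\end{question}

Theorem \ref{main theorem} controls, up to computable homeomorphism, a retract that contains every order without PA degree. On the PA degrees, however, the bijection in Corollary \ref{bijection} is obtained by counting, and it need not be continuous.

\begin{question}
Which sets of degrees are the set of degrees of the Archimedean orders on some computable torsion-free abelian group?
\end{question}

The Archimedean orders form a $\Pi^0_2$ class, so the compactness argument in Proposition \ref{all PA} does not apply to them. On the other hand, the proof of Proposition \ref{archimedean} shows that two Archimedean orders can be mixed using any sufficiently complicated real parameter, which is what Lemma \ref{no ties} prevents for the orders $<_X$.

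\end{document}
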